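\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{mathptmx}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\rev}{\rightleftharpoons}

\title[Effective positive recurrence]{Weakly reversible stochastic mass-action systems\\ are effectively positive recurrent}
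\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weakly reversible reaction networks with stochastic mass-action kinetics were recently shown to be positive recurrent. We prove an effective form of this theorem and determine, to within two exponentials, how large and how complex the stationary regime can be. Mean return times and stationary tails obey explicit bounds that involve only the number $d$ of species, the molecularity, the range of the rate constants and the initial state. The stationary copy numbers are at most a tower of five exponentials in $d$. They can be triply exponential, even for reversible bimolecular networks with rate constants $1$ and $2$. The mean time to return from a distant state is bounded by a polynomial of doubly exponential degree, and this order is optimal. It follows that stationary distributions are computable in elementary time and that, unlike general networks, weakly reversible networks are not Turing universal. Comparing two stationary probabilities is $\mathrm{PSPACE}$-complete for every fixed $d\ge5$, and is $2\text{-}\mathrm{EXPSPACE}$-hard when $d$ is part of the input. The upper bounds come from a two-player game on the reaction graph and a tree of Diophantine directions.
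\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The stochastic mass-action model of a reaction network is a continuous-time Markov chain that counts the molecules of $d$ species \cite{AK15}. Its long-run behaviour is described by a stationary distribution, when one exists. For complex-balanced networks this distribution is a conditioned product of Poisson laws \cite{ACK10}. For most other networks no formula is available, and one solves the master equation on a finite box. To certify the result one must know how large the box has to be. Existing error bounds obtain this from a Lyapunov function or a moment bound supplied separately for each network \cite{GMK17,KTSB21}.

A network is \emph{weakly reversible} if each connected component of its reaction graph is strongly connected. This includes all networks in which every reaction has a reverse, as thermodynamics requires of elementary reactions. Anderson and Kim \cite{AK18} conjectured that weakly reversible networks are positive recurrent for all rate constants. The conjecture has now been proved by Peng, Deng, Zou and Li \cite{PDZL} and by Cappelletti and Cuniberti \cite{CC}; see \cite{AACLM} for two species. The constants in \cite{PDZL} come from Dickson's lemma and from compactness, and computable bounds are left open there \cite[\S12]{PDZL}. This leads to the following problem.

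\begin{problem}\label{prob}
Bound the return times and the stationary copy numbers of a weakly reversible network explicitly in terms of the network. Decide whether its stationary distribution can be computed, and at what cost.
\end{problem}

It is not clear in advance that a reasonable answer exists. General stochastic networks simulate arbitrary Turing machines with a small probability of error \cite{SCWB08}, so their long-run behaviour is undecidable. Reversible reactions with a forward bias can also compute \cite{Ben82}. Moreover, arguments based on Dickson's lemma can conceal bounds of Ackermannian size \cite{FFSS11}. We know of no earlier explicit bound that covers all weakly reversible networks.

We now state our answer to Problem~\ref{prob}. Write $m(x)=\max_ix_i$ and $\exp_3(t)=2^{2^{2^t}}$, and let $T_o$ be the first time at which the chain jumps into the state $o$.

\begin{theorem}\label{thm:main}
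Consider a weakly reversible network on $d$ species whose complexes have at most $p\ge2$ molecules and whose rate constants lie in $[1/K,K]$, where $K\ge2$. Let $o$ be a non-absorbing state, $\Gamma$ its communicating class and $\pi$ the stationary distribution on $\Gamma$. Put
\[
D=p^{32^d},\qquad A=p^{\exp_3(4d)},\qquad N_0=\big(K(2+m(o))\big)^A .
\]
Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\E_xT_o\le m(x)^{3D}+e^{N_0}$ for every $x\in\Gamma$;
\item $\pi\{x:m(x)>N\}\le\exp\big(-N/(400d^2)\big)$ for every $N\ge N_0$.
\end{enumerate}
\end{theorem}

The proof does not assume positive recurrence. The radius $N_0$ is a tower of five exponentials in $d$. The next theorem shows that three of them are necessary, and that the degree in (i) must be doubly exponential. A network is \emph{bimolecular} if $p=2$.

\begin{theorem}\label{thm:lower}
For every $k\ge1$ there are reversible bimolecular networks with $O(k)$ species and reactions, each with a species $\s X$ and a one-molecule state $o$, that have the following properties.
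\begin{enumerate}[label=\textup{(\roman*)}]
\item In the first network one rate constant is $2$ and all others are $1$. On the class of $o$, the stationary law of $\s X$ is exactly Poisson with mean $\exp_3(k)$.
\item In the second network all rate constants are $1$. For every $N\ge1$ the state $x=o+N\s X$ communicates with $o$, and $\E_xT_o\ge N^{2^{2^k}}/16$.
\end{enumerate}
\end{theorem}

Power-law lower bounds of the kind in (ii) were found for two-species networks by Fan, Kim and Yuan \cite{FKY24}.

For the algorithmic statements, complexes are written in unary, and states and rational rate constants in binary. An instance of \textsc{Stationary Comparison} consists of a weakly reversible system and two communicating states $o,o'$. It is promised that $\pi(o)\ge2\pi(o')$ or $\pi(o')\ge2\pi(o)$, and the task is to decide which.

\begin{theorem}\label{thm:complexity}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
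\item There is an algorithm with elementary running time which, given a weakly reversible system, communicating states $o,o'$ and $t\in\N$, computes $\pi(o')$ with relative error at most $2^{-t}$. It also computes, to within $2^{-t}$, the probability from $o$ that one given species appears before another. For a fixed system it runs in time polynomial in $m(o)+m(o')+t$.
\item For each fixed $d\ge5$, \textsc{Stationary Comparison} is $\mathrm{PSPACE}$-complete.
\item In general it belongs to $4\text{-}\mathrm{EXPSPACE}$. It is $2\text{-}\mathrm{EXPSPACE}$-hard already for reversible bimolecular networks with rate constants in $\{1,2\}$.
\end{enumerate}
\end{theorem}

Suppose a fixed weakly reversible system decides a predicate with bounded error, the answer being the first of two output species to appear. By (i), the predicate is decidable in time polynomial in the number of input molecules. Thus the universality theorem of \cite{SCWB08} cannot hold without irreversible reactions, however small the reverse rate constants are taken to be.

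\subsection*{Strategy of the proof}
From \cite{PDZL} we take the projected graph of a logarithmic direction, its level function, and the idea of gluing local potentials by a sum of exponentials. The affine approximation behind that gluing originates in \cite{OAI}. The main new steps are the following.

\emph{A game.} One player fires a reaction, and an opponent replies with any sequence of moves on faster time scales. We bound the number of rounds needed to lower the level. The proof extends to this adversarial setting Rackoff's method of forgetting a large coordinate \cite{Rac78}. The winning sets give a closed formula for the local potential, which replaces the sampling argument of \cite{PDZL}.

\emph{Diophantine directions.} The region on which a local potential works depends on the small integer combinations of the coordinates of its direction. We construct a finite tree of directions with controlled Diophantine type, and obtain from it an affine family with explicit offsets.

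\emph{Corridors.} For the lower bounds we combine two copies of the counter of Mayr and Meyer \cite{MM82} with one reaction of bias $2$. The result behaves exactly like a single reaction whose reverse rate constant is triply exponentially small.

\subsection*{Organisation}
Section~\ref{sec:model} fixes notation and records two algebraic bounds. Sections~\ref{sec:levels}--\ref{sec:local} construct the local potentials, and Sections~\ref{sec:affine} and~\ref{sec:drift} glue them. Theorems~\ref{thm:main}, \ref{thm:lower} and~\ref{thm:complexity} are proved in Sections~\ref{sec:return}, \ref{sec:corridors} and~\ref{sec:complexity} respectively. Section~\ref{sec:remarks} describes what remains open.

\section{The model}\label{sec:model}

We write $|\cdot|$ for the $\ell^1$ norm and $\|\cdot\|$ for the maximum norm. The network has $n\le(p+1)^{2d}$ distinct reactions $s_r\to t_r$, with $s_r,t_r\in\N^d$ and $|s_r|,|t_r|\le p$. Put $\Delta_r=t_r-s_r$. The rates and the generator are
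\begin{equation}\label{eq:rates}
q_r(x)=\kappa_r\one_{\{x\ge s_r\}}\prod_i\frac{x_i!}{(x_i-(s_r)_i)!},\qquad
Qf(x)=\sum_rq_r(x)\big(f(x+\Delta_r)-f(x)\big).
\end{equation}
A nonzero rate is at least $1/K$, and the total rate $q(x)$ is at most $nK(1+m(x))^p$.

A \emph{copy} is a set $\{z+c:c\in L\}$, where $z\in\N^d$ and $L$ is a connected component of the reaction graph, together with the translated reactions of $L$. Every transition belongs to a copy, and every copy is strongly connected. Reachability is therefore an equivalence relation, which we denote by $\sim$.

Let $\mathfrak a\subset\mathbb Q[X_1,\dots,X_d]$ be the ideal generated by the binomials $f_r=X^{s_r}-X^{t_r}$. We use two classical degree bounds.
\begin{itemize}
\item Every $f\in\mathfrak a$ can be written as $\sum_rg_rf_r$ with $\deg g_r\le\deg f+(np)^{2^d}$ (Hermann \cite{Her26}; see the appendix of \cite{MM82}).
\item For every monomial order, $\mathfrak a$ has a Gr\"obner basis of degree at most $2(p^2/2+p)^{2^{d-1}}$ (Dub\'e \cite{Dub90}). This basis can be taken to consist of differences of two monomials, since homogenisation and Buchberger's algorithm preserve that form.
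\end{itemize}
Both $(np)^{2^d}+p$ and Dub\'e's bound are at most $D/2$.

\begin{lemma}\label{lem:algebra}
Let $x\sim x'$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Some path from $x$ to $x'$ visits only states $y$ with $|y|\le\max(|x|,|x'|)+D/2$.
\item For every $a\in[0,1]^d$, some path from $x$ visits only states $y$ with $a\cdot y\le a\cdot x+D$ and ends at a state $x''$ with $a\cdot x''\le a\cdot x'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Telescoping along a path gives $X^x-X^{x'}\in\mathfrak a$. Write this binomial as $\sum_rg_rf_r$ with Hermann's bound. Let $C$ be the set of states joined to $x$ by copies whose translation vector $z$ is an exponent occurring in some $g_r$. The coefficients of $\sum_rg_rf_r$ over $C$ sum to zero, so $x'\in C$. This proves (i). It also shows that $X^v-X^{v'}\in\mathfrak a$ implies $v\sim v'$.

For (ii), choose a monomial order that refines the weight $a$. Gr\"obner reduction takes $x$ to the least element $x''$ of its class. It does so by steps $z+v\to z+v'$ with $v\sim v'$, $a\cdot v'\le a\cdot v$ and $|v|,|v'|\le D/2$. By (i), each step is realised by a path of states $z+y$ with $|y|\le D$. On this path $a\cdot(z+y)\le a\cdot(z+v)+D\le a\cdot x+D$.
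\end{proof}

Until the end of Section~\ref{sec:return} we fix a non-absorbing state $o$ and its class $\Gamma$.

\section{Directions and levels}\label{sec:levels}

\subsection{The projected graph}
The definitions in this subsection follow \cite[\S\S3--5]{PDZL}. Fix $a\in[0,1]^d$ and let $I=\{i:a_i=0\}$. For $I'\subset I$, the graph $\cG(I')$ has vertices $\xi=(y,H)\in\N^{I'}\times\R$. We call $y$ the \emph{phase} and $H$ the \emph{height}. Its copies are the sets
\[
\{(z+c_{I'},\,h+a\cdot c):c\in L\},\qquad z\in\N^{I'},\ h\in\R,
\]
with one edge for each reaction of $L$. The number $h$ is the \emph{height of the copy}. Thus reaction $r$ is available at $(y,H)$ if $y\ge(s_r)_{I'}$, and its copy has height $H-a\cdot s_r\in[H-p,H]$. A state $x$ projects to the vertex $(x_I,a\cdot x)$ of $\cG(I)$.

A path is \emph{under the cap $b$} if all its copies have height at most $b$. The \emph{level} $\ell(\xi)$ of a vertex of $\cG(I)$ is the infimum of the caps under which arbitrarily low heights can be reached from $\xi$. By translation invariance, $\ell(y,H)=H+\psi(y)$ for some function $\psi$. If $\xi$ and $\xi'$ lie in one copy of height $h$, strong connectivity gives
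\begin{equation}\label{eq:level}
\max(\ell(\xi),h)=\max(\ell(\xi'),h).
\end{equation}
Call $a$ \emph{usable} if $\psi(o_I)<\infty$. In that case $\psi$ is finite on all phases joined to $o_I$, and in discussing levels we consider only these phases.

\begin{lemma}\label{lem:usable}
If $a$ is usable, arbitrarily low heights can be reached from $(y,0)$ under the cap $D$, and $-p\le\psi(y)\le D$. If $a$ is not usable, then
\begin{equation}\label{eq:unusable}
a\cdot x\le|o|+p\,(|x_I|+|o|+D)^d\qquad(x\in\Gamma).
\end{equation}
\end{lemma}

\begin{proof}
Any finite descending path from $(y,0)$ lifts to a path of states, provided the coordinates outside $I$ are taken large enough. By Lemma~\ref{lem:algebra}(ii), an equally deep descent exists under the cap $D$. The bound $\psi\ge-p$ holds because every copy through $(y,0)$ has height at least $-p$.

Now let $x\in\Gamma$. Apply Lemma~\ref{lem:algebra}(i) to the network projected onto $I$. It gives a path from the phase $o_I$ to the phase $x_I$ with at most $(|x_I|+|o|+D)^d$ edges. If \eqref{eq:unusable} fails, the height increment of this path is less than $a\cdot(x-o)$. Follow it by the projection of a path from $x$ to $o$. The result returns to the phase $o_I$ at a lower height, and repeating it shows that $a$ is usable.
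\end{proof}

\subsection{Diophantine type and bounded witnesses}
A vector $\alpha\in\R^k$ has \emph{type $(B,\tau)$} if, for every nonzero $u\in\Z^{k+1}$,
\[
u\cdot(1,\alpha)=0\qquad\text{or}\qquad|u\cdot(1,\alpha)|\ge(B\|u\|)^{-\tau}.
\]
Throughout, $B$ and $\tau$ are integers with $B\ge D$ and $\tau\ge100d$. The next lemma is a quantitative form of \cite[Lemma~4.1]{PDZL}.

\begin{lemma}\label{lem:witness}
Let $a$ be usable and of type $(B,\tau)$, and define $W$ by $BW=B^{\tau^{2d+2}}$. Then the infimum defining $\psi(y)$ is attained, and $\psi(y)=a\cdot v$ for some $v\in\Z^d$ with $\|v\|\le pW$.
\end{lemma}

\begin{proof}
Fix a cap $b\le D$. Call a path \emph{successful} if it is under this cap, starts at height at most $2D$ and ends at height at most $-2D$. All its vertices have height at most $2D$. Put $W_{-1}=1$ and $BW_k=(BW_{k-1})^{\tau^2}$, so that $W_d=W$. We show by induction on $k=|I'|$ that, in $\cG(I')$, a shortest successful path from a given vertex has at most $W_k$ edges.

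There are $M=(pW_{k-1})^k$ phases with all coordinates below $pW_{k-1}$. If the path has more than $M$ edges, one of two things happens among its first $M+1$ vertices.

The first possibility is that a vertex has a coordinate of size at least $pW_{k-1}$. Forget this coordinate and replace the rest of the path by one with at most $W_{k-1}$ edges. The forgotten coordinate is large enough to enable all of them.

The second possibility is that a phase repeats. The segment between the two occurrences lowers the height, since otherwise deleting it would give a shorter successful path. By the type of $a$, it lowers the height by at least $(BpM)^{-\tau}$. Repeating it at most $4D(BpM)^\tau+1$ times gives a successful path.

In both cases the length is at most $(BW_{k-1})^{(d+2)(\tau+1)}\le W_k$. This completes the induction.

By Lemma~\ref{lem:usable}, from height at most $-2D$ one can descend indefinitely under the cap $-D\le-p$. Hence $\psi(y)$ is the least value of the maximal copy height, taken over the paths from $(y,0)$ to height at most $-2D$ with at most $W$ edges. There are finitely many such paths, and their copy heights have the stated form.
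\end{proof}

For such a direction put
\begin{equation}\label{eq:gap}
\cD=\{a\cdot v:v\in\Z^d,\ \|v\|\le3pW\},\qquad\gamma=(3BpW)^{-\tau}.
\end{equation}
Then $|\cD|\le(7pW)^d$, and every nonzero element of $\cD$ has modulus at least $\gamma$. The set $\cD$ contains the values of $\psi$ and the change of level along every edge. It also contains the \emph{relative height}
\[
\delta_r=h-\ell(\xi)=-a\cdot s_r-\psi(y)
\]
of every edge $r$ out of $\xi=(y,H)$.

\section{The descent game}\label{sec:game}

The game is played on $\cG(I')$. In one \emph{round}, the player moves along an edge; let $h$ be the height of its copy. The opponent then moves along any finite path, possibly empty, whose copies all have height strictly less than $h$. The player wins as soon as the position between rounds lies in a given target.

The targets are specified by a finite nonempty set $\cH\subset\R$, a subset $J\subset I'$ and integers $M_i\ge1$ for $i\in J$. We put
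\[
\cT=\{(y,H):H\notin\cH,\text{ or }y_i\ge M_i\text{ for some }i\in J\},\qquad v=|\cH|\prod_{i\in J}M_i .
\]

\begin{lemma}[Game lemma]\label{lem:game}
Fix a half-line $(-\infty,b)$ or $(-\infty,b]$, and call a copy allowed if its height lies in this half-line. Suppose $\xi$ is joined to $\cT$ by allowed copies. Then from $\xi$ the player can win in at most $(2pv)^{3^{2^u}}$ rounds using only allowed copies, where $u=|I'\setminus J|$.
\end{lemma}

\begin{proof}
We prove the bound $(2pv)^{e_u}$, where $e_0=1$ and $e_{u+1}=e_u^2+3e_u+1$. This suffices because $e_{u+1}+2\le(e_u+2)^2$.

Let $u=0$, so that at most $v$ vertices lie outside $\cT$. Work in the component of $\xi$ formed by the allowed copies. Let $O_t$ be the set of its vertices from which the player cannot force a win in $t$ rounds, and suppose $O_t\ne\emptyset$. Finitely many allowed copies meet both $O_t$ and its complement, and at least one does. Choose one of least height. By strong connectivity it contains an edge from $O_t$ to the complement. If the player uses this edge, the opponent cannot return to $O_t$, because no lower copy meets both sets. Hence $|O_{t+1}|<|O_t|$, and therefore $O_v=\emptyset$.

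Let $u\ge1$. Choose $i\in I'\setminus J$, and put $e=e_{u-1}$ and $t=(2pv)^e$. The induction hypothesis applies to two auxiliary games.
\begin{itemize}
\item The \emph{projected game} is played on $\cG(I'\setminus\{i\})$ with the projected target. It lasts at most $t$ rounds.
\item For $1\le M\le pt$, the \emph{refilling game} is played on $\cG(I')$ with target $\cT\cup\{y_i\ge M\}$. It lasts at most $(2pv\cdot pt)^e$ rounds.
\end{itemize}
The player first wins the refilling game with $M=pt$. If this does not reach $\cT$, then $y_i\ge pt$, and the player begins to follow a winning strategy for the projected game.

Suppose that $y_i\ge p(t-j+1)$ before the $j$-th projected round. The prescribed edge is then available in $\cG(I')$, and it leads to a vertex $\xi'$ with $y_i\ge p(t-j)$. Let $h$ be the height of its copy. The opponent's reply may reduce $y_i$ arbitrarily. However, the new position is joined to $\xi'$ by copies of height less than $h$. If $j<t$, the player can therefore win the refilling game with $M=p(t-j)$ and the half-line $(-\infty,h)$. This either reaches $\cT$ or restores the required lower bound on $y_i$.

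All moves made after reaching $\xi'$, by either side, have used copies of height less than $h$. Together they project to one legal reply of the opponent in the projected game. The projected strategy thus remains applicable, and after at most $t$ projected rounds the position lies in $\cT$. The total number of rounds is at most
\[
t+t\,(2pv\cdot pt)^e\le(2pv)^{e^2+3e+1}.\qedhere
\]
\end{proof}

\section{Local potentials}\label{sec:local}

For $R>1$ write $w_R(x)_i=\log(x_i+1)/\log R$. Put $c_0=2^d+2d+4$.

\begin{proposition}\label{prop:local}
Let $a$ be usable and of type $(B,\tau)$, let $\rho=B^{-\tau^{c_0}}$, and let $R\ge K^{1/\rho}$. There is a function $U_a$ on $\Gamma$ such that
\begin{align}
R^{-p}\le U_a(x)R^{-a\cdot x/2}&\le R^{D}&&(x\in\Gamma),\label{eq:Usize}\\
QU_a(x)&\le-R^{-D-1}U_a(x)&&(x\in\Gamma,\ \|w_R(x)-a\|\le\rho).\label{eq:Udrift}
\end{align}
\end{proposition}

\begin{proof}
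\emph{Constants.} Let $\Theta=(2p|\cD|)^{3^{2^d}}$ and $Z=B^{\tau^{c_0-1}}$. Since $2p|\cD|\le(BW)^d\le B^{\tau^{2d+3}}$, each of $\Theta$, $|\cD|$, $1/\gamma$, $n$ and $1+p+p^2$ is at most $Z$. Also $\rho=Z^{-\tau}\le Z^{-100}$. Put $K_1=R^{Z\rho}$ and $M=K_1^5$. From $R^\rho\ge K\ge2$ we get $K_1\ge2^Z\ge Z$, and hence
\begin{equation}\label{eq:constants}
M\ge4nK_1^2|\cD|,\qquad 4nK_1^2M^\Theta\le R^{9Z^2\rho}\le R^{\gamma/2}.
\end{equation}

\emph{The potential.} Fix $k\in\R$. By \eqref{eq:level}, copies of height at most $k$ do not leave the set $\{\ell\le k\}$. Let $Y_t$ be the set of vertices in $\{\ell\le k\}$ from which the player, using these copies, can force the level below $k$ in $t$ rounds. Thus $Y_0=\{\ell<k\}$.

A vertex of level $k$ has height in $\cH=k-\cD$. By Lemma~\ref{lem:witness} it is joined, under the cap $k$, to heights outside $\cH$. Lemma~\ref{lem:game} with $J=\emptyset$ therefore gives $Y_\Theta=\{\ell\le k\}$.

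For $1\le t\le\Theta$ and $\delta\in\cD$ with $\delta\le0$, let $S_{t,\delta}$ be the set of vertices whose entire component, with respect to the copies of height less than $k+\delta$, lies in $Y_{t-1}$. These sets have three properties.
\begin{enumerate}[label=(\alph*)]
\item $Y_0\subset S_{t,\delta}\subset Y_{t-1}$. The first inclusion follows from \eqref{eq:level}.
\item No edge in a copy of height less than $k+\delta$ leaves $S_{t,\delta}$.
\item Each $\xi\in Y_t\setminus Y_{t-1}$ has, for some $\delta$, an edge of relative height $\delta$ into $S_{t,\delta}$. This is the first move of a winning strategy.
\end{enumerate}
On $\{\ell\le k\}$ define
\begin{equation}\label{eq:corrector}
\Phi_k(\xi)=\sum_{t=1}^{\Theta}\ \sum_{\delta\in\cD,\ \delta\le0}M^{\Theta-t}R^{\delta}\,\one_{\{\xi\notin S_{t,\delta}\}} .
\end{equation}
Then $\Phi_k=0$ on $Y_0$, and $1+\Phi_k\le M^\Theta$. For $x\in\Gamma$ with projection $\xi$, set
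\[
U_a(x)=R^{\ell(\xi)/2}\big(1+\Phi_{\ell(\xi)}(\xi)\big).
\]
Lemma~\ref{lem:usable} and $M^\Theta\le R$ give \eqref{eq:Usize}.

\emph{The drift.} Let $\|w_R(x)-a\|\le\rho$ and $k=\ell(\xi)$. For $i\notin I$ we have $a_i\ge\gamma$, so $x_i+1\ge R^{\gamma-\rho}>p$. The reactions enabled at $x$ are therefore exactly the edges out of $\xi$. For such a reaction, the product in \eqref{eq:rates} lies between $(p+1)^{-p}R^{w_R(x)\cdot s_r}$ and $R^{w_R(x)\cdot s_r}$. Since $K(p+1)^pR^{p\rho}\le K_1$, the rescaled rates $\hat q_r=R^{\psi(x_I)}q_r(x)$ satisfy
\begin{equation}\label{eq:rescaled}
K_1^{-1}R^{-\delta_r}\le\hat q_r\le K_1R^{-\delta_r}.
\end{equation}

Let $\xi\in Y_j\setminus Y_{j-1}$, and let $\xi_r$ be the endpoint of the edge $r$. Consider first the edges with $\delta_r\le0$. By (a), the indicators in \eqref{eq:corrector} with $t\le j$ equal one at $\xi$, so they cannot increase. By (c), one indicator with $t=j$ drops to zero along an edge with $\delta_r=\delta$. By (b), an indicator with $t>j$ can increase only along an edge with $\delta_r\ge\delta$. Hence \eqref{eq:rescaled} and \eqref{eq:constants} give
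\[
\sum_{\delta_r\le0}\hat q_r\big(\Phi_k(\xi_r)-\Phi_k(\xi)\big)
\le-\frac{M^{\Theta-j}}{K_1}+nK_1|\cD|\sum_{t>j}M^{\Theta-t}\le-\frac1{2K_1}.
\]
For these edges $U_a(x+\Delta_r)\le R^{k/2}(1+\Phi_k(\xi_r))$. This is an equality if the level stays at $k$. Otherwise the level drops by at least $\gamma$, and we use $M^\Theta\le R^{\gamma/2}$.

Every other edge has $\delta_r\ge\gamma$, and by \eqref{eq:level} it ends at a level at most $k+\delta_r$. Therefore
\[
\sum_{\delta_r>0}\hat q_rU_a(x+\Delta_r)\le nK_1M^\Theta R^{(k-\gamma)/2}\le\frac{R^{k/2}}{4K_1}.
\]
Altogether $R^{\psi(x_I)}QU_a(x)\le-R^{k/2}/(4K_1)$. Since $\psi\le D$ and $4K_1M^\Theta\le R$, this proves \eqref{eq:Udrift}.
\end{proof}

\section{Affine approximation with explicit tolerances}\label{sec:affine}

\subsection{Adding one coordinate}
We need a finite set of directions that approximates every point of $[0,1]^d$ to within the tolerance of Proposition~\ref{prop:local}. The coordinates will be chosen one at a time. Each is either moved onto a nearby resonance or kept away from all resonances.

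\begin{lemma}\label{lem:extend}
Let $\alpha\in\R^k$, $k<d$, have type $(B,\tau)$. Let $c\ge1$ be an integer and put $\sigma=\tau^c$. For every $w\in\R$ there are $t\in\R$, $B'\ge B$ and $\tau'\ge\tau$ such that $(\alpha,t)$ has type $(B',\tau')$ and the number $\rho'=(B')^{-(\tau')^c}$ satisfies
\[
|t-w|\le\rho'/4,\qquad B^{-\tau^{(c+1)^2}}\le\rho'\le B^{-2\sigma}.
\]
\end{lemma}

\begin{proof}
Put $N_1=B^{(4\sigma)^c}$. In this proof $u$ denotes a vector of $\Z^{k+2}$ whose last entry $v$ is nonzero, and $N=\|u\|$.

Suppose first that $|u\cdot(1,\alpha,w)|\le(BN)^{-3\sigma}$ for some $u$ with $N\le N_1$. Define $t$ by $u\cdot(1,\alpha,t)=0$, so that $|t-w|\le(BN)^{-3\sigma}$. Let $u'\in\Z^{k+2}$ have last entry $v'$. Then $v\,u'\cdot(1,\alpha,t)=(vu'-v'u)\cdot(1,\alpha,t)$, and the last entry of $vu'-v'u$ vanishes. So $u'\cdot(1,\alpha,t)$ is zero or has modulus at least $N^{-1}(2BN\|u'\|)^{-\tau}$. We may therefore take $(B',\tau')=((BN)^2,\tau)$, which gives $\rho'=(BN)^{-2\sigma}$.

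Suppose next that there is no such $u$, and let $r=(BN_1)^{-3\sigma-1}$. If $|t-w|\le r$ and $N\le N_1$, then
\[
|u\cdot(1,\alpha,t)|\ge(BN)^{-3\sigma}-N_1r\ge(BN)^{-4\sigma}.
\]
The set of $t$ for which $|u\cdot(1,\alpha,t)|<(BN)^{-4\sigma}$ for some $u$ with $N>N_1$ has Lebesgue measure at most
\[
\sum_{N>N_1}2(3N)^{d+1}(BN)^{-4\sigma}<r,
\]
because $\sigma\ge100d$. Hence some $t$ within $r$ of $w$ makes $(\alpha,t)$ of type $(B,4\sigma)$. Here $\rho'=1/N_1$.

In both cases $|t-w|\le\rho'/4$ and $B^{2\sigma}\le1/\rho'\le N_1^{4\sigma}=B^{(4\sigma)^{c+1}}\le B^{\tau^{(c+1)^2}}$.
\end{proof}

\subsection{A tree of directions}
Define $c_{j+1}=(c_j+1)^2$ and
\[
\Lambda=D^{(100d)^{c_d}}.
\]
We construct a finite tree of depth $d$. A node of depth $k$ is a vector $\alpha=(a_1,\dots,a_k)$ with $1\ge a_1\ge\dots\ge a_k\ge0$, labelled by a type $(B,\tau)$ that it has. Its \emph{radius} is $\rho(\alpha)=B^{-\tau^{c_{d-k}}}$. The root is the empty vector with label $(D,100d)$, so its radius is $1/\Lambda$. The radius of a leaf is the tolerance in Proposition~\ref{prop:local}. We use the convention $a_0=1$.

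To define the children $(\alpha,t)$ of a node of depth $k<d$, use Lemma~\ref{lem:extend} with $c=c_{d-k-1}$ to fix a labelled candidate $t(w)$ for each $w\in[0,a_k]$. The candidates have only finitely many different radii. The \emph{interval} of a child is the open interval with centre $t$ and length $\rho(\alpha,t)$.

Begin with $t=0$ and $t=a_k$, both labelled $(2B,\tau)$. Their radius $(2B)^{-\sigma}$ exceeds that of every candidate, and it is at most $a_k$ unless $a_k=0$. As long as some $w\in[0,a_k]$ is not covered by the intervals chosen so far, take an uncovered $w$ whose candidate has the largest radius, and add $t(w)$.

The chosen radii are nonincreasing. A new centre is therefore at distance at least $\rho(\alpha,t')/4$ from each earlier centre $t'$, and it lies in $(0,a_k)$. So the procedure stops. Finally, delete each child whose interval is contained in that of another child. The children $0$ and $a_k$ survive. The remaining intervals still cover $[0,a_k]$, and their endpoints are in the same order as their centres, so consecutive intervals overlap.

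Put $s(\alpha)=\max(0,a_k-\rho(\alpha)/2)$. The construction has the following properties.
\begin{enumerate}[label=(T\arabic*)]
\item Radii are nondecreasing along every branch. The last entries of distinct siblings differ by at least $1/(4\Lambda)$.
\item If $t<t^+$ are consecutive siblings, then $s(\alpha,t^+)\le t+\rho(\alpha,t)/2$.
\item We have $s(\alpha,0)=0$ and $s(\alpha,a_k)\le s(\alpha)$.
\end{enumerate}

\subsection{The affine family}
To a leaf $a$ attach the affine function
\[
L(x)=\sum_{k=1}^d\Big(a_k(x_k+1)-R^{s(a_1,\dots,a_k)}\Big).
\]
The \emph{faces} are these functions and all functions obtained from them by permuting the variables. A face inherits the type and the radius of its leaf. There are at most $(5d\Lambda)^d$ faces. Let $F$ be their maximum.

From now on $R\ge K^{\Lambda^2}$, and we put $\mu=R^{1/(32\Lambda)}$. Since $\Lambda\ge D\ge2^{32}$, we have $\mu\ge2^{\Lambda/32}\ge100\Lambda$. In particular there are at most $R$ faces. The leaves $(0,\dots,0)$ and $(1,\dots,1)$ give
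\begin{equation}\label{eq:F}
\max\big(-d,\ m(x)-dR\mu^{-16}\big)\le F(x)\le d\,(m(x)+1).
\end{equation}
A face $L$ is \emph{near-active} at $x$ if $L(x)\ge F(x)-\mu$.

\begin{lemma}\label{lem:affine}
Let $m(x)+1\le R$. If a face with slope $a$ and radius $\rho$ is near-active at $x$, then $\|w_R(x)-a\|\le\rho$.
\end{lemma}

\begin{proof}
Write $z_k=x_k+1=R^{w_k}$ and $\eta=1/(8\Lambda)$, so that $R^\eta=\mu^4$ and $\eta\le\rho/8$. Relabel the species so that $a$ is the leaf itself and $z$ is nonincreasing on each block of equal entries of $a$.

Let $i<j$ with $a_i>a_j$. Then $a_i-a_j\ge1/(4\Lambda)$ by (T1). Comparison with the face in which the variables $i$ and $j$ are exchanged gives $z_j\le z_i+4\Lambda\mu$. Consequently
\begin{equation}\label{eq:sorted}
z_j\le\mu^2z_i\qquad\text{for all }i<j .
\end{equation}

For the lower bound on $w_k$, compare with the leaf $(a_1,\dots,a_{k-1},0,\dots,0)$. By (T3) and \eqref{eq:sorted},
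\[
R^{s(a_1,\dots,a_k)}\le d\mu^2z_k+1+\mu\le\mu^4z_k .
\]
With (T1) this gives $w_k\ge a_k-\rho/2-\eta$.

For the upper bound suppose first that $a_k<a_{k-1}$. Let $t^+$ be the next sibling of $a_k$, and let $s^+=s(a_1,\dots,a_{k-1},t^+)$. By (T1) and (T3), the face of the leaf $(a_1,\dots,a_{k-1},t^+,\dots,t^+)$ exceeds $L(x)$ by at least $z_k/(4\Lambda)-dR^{s^+}$. Hence
\[
z_k\le4\Lambda(dR^{s^+}+\mu)\le\mu^4R^{s^+},
\]
and (T2) gives $w_k\le a_k+\rho/2+\eta$. Suppose finally that $a_k=a_{k-1}$. If $a_k=1$, then $w_k\le a_k$. Otherwise the bound just proved applies to the first index of the block of $k$, and \eqref{eq:sorted} gives $w_k\le a_k+\rho/2+3\eta/2$.
\end{proof}

\section{Glued potential and shell drift}\label{sec:drift}

Put $\lambda=10d$, and fix any real number
\begin{equation}\label{eq:r0}
r_0\ge\big(K(2+m(o))\big)^{\Lambda^2}.
\end{equation}

\begin{proposition}\label{prop:shell}
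Let $r\ge r_0$, and start the chain at $x\in\Gamma$ with $r/\lambda<m(x)\le r+p$. The mean exit time from the shell $\{r/\lambda<m\le\lambda r\}$ is at most $r^{2D}$. The probability of leaving the shell outwards is at most $e^{-r}$.
\end{proposition}

\begin{proof}
Take $R=2\lambda r$. We first check that if $y\in\Gamma$ and $r/\lambda<m(y)\le\lambda r+p$, then every face near-active at $y$ has a usable slope $a$. Let $\rho$ be its radius, so that $1/\Lambda\le\rho\le D^{-100}$. By Lemma~\ref{lem:affine}, the entry of $a$ at a largest coordinate of $y$ is at least $1/2$. Thus $a\cdot y\ge r/(2\lambda)>R^{1/2}$. The same lemma gives $|y_I|\le dR^\rho$, and \eqref{eq:r0} gives $|o|+D\le R^\rho$. The right side of \eqref{eq:unusable} is then at most $R^{1/2}$, so $a$ is usable.

Sum over the faces $L$ whose slope $a$ is usable, and define
\[
V(y)=\sum_LR^{L(0)/2}\,U_a(y)\qquad(y\in\Gamma).
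\]
By \eqref{eq:Usize}, the term of $L$ lies between $R^{-p+L(y)/2}$ and $R^{D+L(y)/2}$. Hence $V\le R^{D+1+F/2}$ on $\Gamma$. On the shell and at its outer landing points, $V\ge R^{-p+F/2}$.

Fix $y$ in the shell and write $V=V_1+V_2$, where $V_1$ collects the faces that are near-active at $y$. By Lemma~\ref{lem:affine} and Proposition~\ref{prop:local},
\[
QV_1(y)\le-R^{-D-1}V_1(y),\qquad V_1(y)\ge R^{-p+F(y)/2}.
\]
A jump changes each face by at most $p$, and $q(y)\le R^{p+1}$. Therefore $V_2(y)$ and $QV_2(y)$ are both at most $R^{2D+(F(y)-\mu)/2}$. Since $\mu\ge100D$, this is at most $R^{-10D}V_1(y)$. It follows that
\begin{equation}\label{eq:drift}
QV\le-R^{-D-2}V\qquad\text{on the shell}.
\end{equation}

By concavity, $Q\log V\le QV/V\le-R^{-D-2}$ on the shell, which is a finite set. By \eqref{eq:F}, on the shell and at all its landing points $V$ lies between $R^{-2p-d}$ and $R^{D+1+dR/2}$. The oscillation of $\log V$ there is thus at most $R^2$. Dynkin's formula bounds the mean exit time by $R^{D+4}\le r^{2D}$.

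Finally, \eqref{eq:F} gives $F(x)\le2dr$, while $F\ge9dr$ at every outer landing point. By \eqref{eq:drift}, the process $V$ stopped at the exit is a supermartingale. The probability of an outward exit is therefore at most $R^{D+1+p-7dr/2}\le e^{-r}$.
\end{proof}

\section{Return times and stationary tails}\label{sec:return}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $r_i=\lambda^ir_0$, and call $\{m\le r_0\}$ the \emph{core}.

\emph{Reaching the core.} A \emph{stage of index $i\ge1$} starts at a state with $r_{i-1}<m\le r_i+p$ and lasts until the chain leaves $\{r_{i-1}<m\le r_{i+1}\}$. An outward exit starts a stage of index $i+1$. An inward exit starts a stage of index $i-1$, or reaches the core if $i=1$.

Suppose the first stage has index $j$. Let $n_i$ be the mean number of stages of index $i$ among the first $k$ stages, with $n_0=0$. The number of inward exits from index $i$ is at most the number of outward exits from index $i-1$, plus one if $i\le j$. Proposition~\ref{prop:shell} therefore gives
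\[
(1-e^{-r_i})\,n_i\le e^{-r_{i-1}}n_{i-1}+\one_{\{i\le j\}} .
\]
By induction, $n_i\le2$ for all $i$, and $n_i\le4e^{-r_{i-1}}$ for $i>j$. These bounds persist as $k\to\infty$. So the core is reached after finitely many stages, in mean time at most $\sum_in_ir_i^{2D}\le3r_j^{2D}$. For $x$ outside the core choose $j$ with $r_{j-1}<m(x)\le r_j$. The mean time is then at most $m(x)^{3D}$.

Now let $j=1$ and $N\ge r_0^{d+2}$. The set $\{m>N\}$ can only be entered during a stage with $r_{i+1}+p>N$, and for such a stage $i\ge2$ and $r_{i-1}\ge N/(2\lambda^2)$. The probability of entering it before the core is thus at most $5e^{-N/(2\lambda^2)}$.

\emph{Reaching $o$.} By Lemma~\ref{lem:algebra}(i), any two states of $\Gamma$ in the core are joined by a simple path inside $\{m\le2dr_0\}$. It has at most $(3dr_0)^d$ steps, and the jump chain takes each of them with probability at least $r_0^{-3p}$. Hence
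\begin{equation}\label{eq:path}
\text{such a path is followed with probability at least }\exp(-r_0^{d+1}).
\end{equation}
An \emph{attempt} starts in the core and ends when the chain has followed such a path to $o$. If the chain deviates from the path, the attempt ends instead when it is next in the core. A deviation lands either in the core or at the start of a stage of index $1$. The mean duration of an attempt is therefore at most $K(3dr_0)^d+r_1^{3D}\le r_0^{4D}$. By \eqref{eq:path}, the mean number of attempts is at most $\exp(r_0^{d+1})$. Allowing for the first holding time when $x=o$, we obtain
\begin{equation}\label{eq:hit}
\E_xT_o\le m(x)^{3D}+\exp(2r_0^{d+1})\qquad(x\in\Gamma).
\end{equation}
The chain returns to $o$ after finitely many jumps. It is thus non-explosive, and by \eqref{eq:hit} it is positive recurrent.

\emph{Truncation.} Let $G(x)$ be the mean time spent at $x$ before $T_o$, starting from $o$. Then $\pi=G/\E_oT_o$ \cite[\S3.5]{Nor97}. Let $G_N$ be the same quantity for the chain killed on entering $\{m>N\}$, where $N\ge r_0^{d+2}$. Summing over the attempts gives
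\begin{equation}\label{eq:escape}
\P_o(\text{the chain is killed before }T_o)\le5\exp\big(r_0^{d+1}-N/(2\lambda^2)\big).
\end{equation}
Apply \eqref{eq:hit} at the killing point, where $m\le N+p$. This yields
\begin{equation}\label{eq:truncation}
G_N\le G,\qquad\sum_x\big(G(x)-G_N(x)\big)\le e^{-N/(3\lambda^2)} .
\end{equation}
Since $\E_oT_o\ge1/q(o)\ge1/r_0$, we conclude that $\pi\{m>N\}\le e^{-N/(4\lambda^2)}$.

It remains to take equality in \eqref{eq:r0} and to check that $r_0^{d+2}\le N_0$. We have $c_d\le(c_0+2)^{2^d}\le2^{(d+3)2^d}$ and $(d+2)\Lambda^2\le\Lambda^4$. Hence
\[
\log_2\log_p\big((d+2)\Lambda^2\big)\le2+5d+c_d\log_2(100d)\le2^{(d+3)2^d+d+4}\le2^{2^{4d}} .
\]
Thus $(d+2)\Lambda^2\le A$, as required.
\end{proof}

\section{Corridors and lower bounds}\label{sec:corridors}

Put $e_k=2^{2^k}$. We use the following construction of Mayr and Meyer \cite[Lemmas~6 and~8]{MM82}, stated here in chemical language. There is a reversible network with $O(k)$ species and reactions and with complexes of bounded size, constructible in time polynomial in $k$. It has four species $\s S,\s F,\s C,\s B$ such that
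\begin{equation}\label{eq:MM}
\s S+\s C\ \sim\ \s F+\s C+e_k\s B,
\end{equation}
and these two states are the only states of their class that contain $\s S$ or $\s F$.

\begin{lemma}[Corridor lemma]\label{lem:corridor}
For every $k$ one can construct, in time polynomial in $k$, a reversible bimolecular network with $O(k)$ species and reactions and no empty complex, in which one rate constant is $2$ and all others are $1$. It has two species $\s{In}$ and $\s{Out}$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The one-molecule states $\s{In}$ and $\s{Out}$ lie in the same finite class, and no other state of this class contains either species.
\item On this class the chain satisfies detailed balance, with weights $\omega$ such that $\omega(\s{In})=1$ and $\omega(\s{Out})=2^{e_k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding the same molecules to two equivalent states preserves their equivalence. Together with the uniqueness statement after \eqref{eq:MM}, this has three consequences.
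\begin{enumerate}[label=(\alph*)]
\item The class in \eqref{eq:MM} is finite. Otherwise it would contain distinct states $y\le y'$, and hence also $\s S+\s C+(y'-y)$.
\item For $0\le j\le e_k$, no reaction is enabled at $j\s B$. Indeed, if $j\s B\sim y$, then $\s F+\s C+(e_k-j)\s B+y$ lies in the class, so $y=j\s B$.
\item For $0\le j\le e_k$, the class of $\s F+\s C+(e_k-j)\s B$ is finite and has no other state containing $\s F$. It has a state containing $\s S$ only if $j=0$. To see this, add $j\s B$.
\end{enumerate}
Take two disjoint copies of the Mayr--Meyer network, the second with primed species, and add
\begin{equation}\label{eq:corridor}
\s{In}\rev\s S+\s C,\quad\s F+\s C\rev\s G,\quad\s G+\s B\rev\s G+\s B',\quad\s G\rev\s F'+\s C',\quad\s S'+\s C'\rev\s{Out}.
\end{equation}
The reaction $\s G+\s B\to\s G+\s B'$ has rate constant $2$, and all others have rate constant $1$.

By (b) and (c), the class of $\s{In}$ consists of $\s{In}$, $\s{Out}$ and the following states, for $0\le j\le e_k$:
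\begin{itemize}
\item $y+j\s B'$, where $y\sim\s F+\s C+(e_k-j)\s B$ in the first copy;
\item $\s G+(e_k-j)\s B+j\s B'$;
\item $y'+(e_k-j)\s B$, where $y'\sim\s F'+\s C'+j\s B'$ in the second copy.
\end{itemize}
This set is finite, and by (b) each state determines its index $j$. Assign $j=0$ to $\s{In}$ and $j=e_k$ to $\s{Out}$. The index changes only along the middle reaction of \eqref{eq:corridor}. Hence $\omega(x)=2^{j(x)}/\prod_ix_i!$ satisfies detailed balance.

To make the network bimolecular, replace each complex $\s Y_1+\dots+\s Y_l$ with $l\ge3$ by $[\s Y_1\cdots\s Y_{l-1}]+\s Y_l$. The brackets are new species, formed with unit rate constants by
\[
[\s Y_1\cdots\s Y_{i-1}]+\s Y_i\rev[\s Y_1\cdots\s Y_i]\quad(2\le i<l),\qquad[\s Y_1]=\s Y_1 .
\]
The new class is the preimage of the old one under the map that erases brackets. It is finite, and the same formula for $\omega$ applies, with $j$ defined through this map.
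\end{proof}

To \emph{implement} a reaction $y\rev y'$ means to replace it by $y\rev\s{In}$ and $\s{Out}\rev y'$, with unit rate constants, together with a corridor on fresh species.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(i) Implement $\s L\rev\s L+\s X$ and take $o=\s L$. A state of the class is a pair $(i,y)$, where $i\in\N$ is the number of molecules of $\s X$, and $y$ is $\s L$ or a state of the corridor. With $\omega(\s L)=1$, the weights
\[
\frac{(2^{e_k})^i}{i!}\,\omega(y)
\]
satisfy detailed balance. They are of product form, so $i$ is Poisson with mean $2^{e_k}=\exp_3(k)$.

(ii) Take two corridors. Before making them bimolecular, replace their middle reactions by
\[
\s G_1+\s B_1\rev\s G_1+\s B_1'+\s X,\qquad\s G_2+\s B_2+\s X\rev\s G_2+\s B_2' .
\]
Identify $\s{Out}_1$ and $\s{In}_2$ as one species $\s J$, and add $\s L\rev\s{In}_1$ and $\s{Out}_2+\s X\rev\s L$. Let all rate constants be $1$, so that $\pi(y)$ is proportional to $1/\prod_iy_i!$.

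One full circuit removes one $\s X$, so $x=\s L+N\s X$ communicates with $o=\s L$. Starting from $x$, the number of molecules of $\s X$ stays at least $N$ until $\s J$ appears. This first happens at one of the two states $y=\s J+(N+e_k)\s X$ and $y=\s J+(N+e_k+1)\s X$, each of which has total rate $2$.

The law of the chain at any time is bounded pointwise by $\pi/\pi(x)$. The mean number of jumps into such a state $y$ by time $t$ is therefore at most $2t\,\pi(y)/\pi(x)\le2tN^{-e_k}$. Hence $\P_x(T_o\le t)\le4tN^{-e_k}$. Taking $t=N^{e_k}/8$ gives the claim.
\end{proof}

\section{Computing the stationary distribution}\label{sec:complexity}

This section proves Theorem~\ref{thm:complexity}.

\subsection{Upper bounds}
The case of an absorbing state is trivial. Otherwise take $K$ to be an integer, and put
\[
r_0=\big(K(2+m(o)+m(o'))\big)^{\Lambda^2},\qquad N=(t+1)\,r_0^{d+2}.
\]
By \eqref{eq:path}, $G(o')\ge\exp(-r_0^{d+1})/r_0$. So \eqref{eq:truncation} shows that $G_N(o')/\sum_xG_N(x)$ approximates $\pi(o')$ with relative error at most $2^{-t}$. The vector $G_N$ solves a nonsingular rational linear system. Its unknowns are the states reachable from $o$ inside $\{m\le N\}$, of which there are at most $(N+1)^d$.

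Next consider the probability that species $1$ appears before species $2$, where both are absent from $o$. If neither can ever appear, it is zero. Otherwise apply Lemma~\ref{lem:game} with $a=0$, $\cH=\{0\}$, $J=\{1,2\}$ and $M_1=M_2=1$. The opponent has no moves, so one of the two species can be produced in at most $(2p)^{3^{2^d}}\le\Lambda$ steps. A shortest such path stays in the core, and the bound \eqref{eq:path} holds for it.

The required probability equals $P_1/P$. Here $P\ge\exp(-r_0^{d+1})$ is the probability that one of the two species appears before $T_o$, and $P_1$ is the probability that this happens with species $1$ first. By \eqref{eq:escape}, killing outside $\{m\le N\}$ changes this ratio by at most $2^{-t}$. For the killed chain, both probabilities are again obtained from a finite linear system.

Rational linear systems can be solved in time polynomial in their size. They can also be solved in space polylogarithmic in their size \cite{BCP83}, and the same is true of graph reachability. The entries of our systems can be generated when needed. The algorithm thus runs in time polynomial in $N^d$ and the input length, or alternatively in space polynomial in $\log N$ and the input length. Finally,
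\[
\log N\le A\log\big(K(2+m(o)+m(o'))\big)+\log(t+1).
\]
For a fixed system, $A$ and $K$ are constants. For fixed $d$, $A$ is polynomial in $p$. In general $A$ is at most fourfold exponential in the input length. This proves (i) and the upper bounds in (ii) and (iii).

\subsection{Simulating a counter machine}
Consider a deterministic machine with three counters. An instruction increments a counter, or branches according to whether a counter is zero and decrements it if it is not, or accepts, or rejects. We require the machine to start and to halt with all counters zero.

A Turing machine running in space $s$ is simulated by such a machine in $2^{O(s)}$ steps \cite{FMR68}, and its input can be built into the program. Deciding acceptance for a machine that is promised to halt within $S$ steps is therefore $\mathrm{PSPACE}$-hard for $S=2^k$ and $2\text{-}\mathrm{EXPSPACE}$-hard for $S=\exp_3(k)$. Here $k$ is given in unary.

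We use one species for each counter. The \emph{control species} are $\s O,\s O'$ and, for each instruction $i$, the species $\s E_i,\s P_i,\s Z_i$. The reactions are $\s O\to\s E_1$, $\s O'\to\s E_1$, all $\s E_i\to\s P_i$, and the following:
\[
\begin{array}{ll}
\s P_i\to\s E_j+\s R&\text{if $i$ increments $\s R$ and goes to $j$},\\[2pt]
\s P_i+\s R\to\s E_j,\quad\s Z_i\to\s P_i,\quad\s Z_i\to\s E_{j'}\quad&\text{if $i$ decrements $\s R$ and goes to $j$, or goes to $j'$ on zero},\\[2pt]
\s P_i\to\s O\quad\text{or}\quad\s P_i\to\s O'&\text{if $i$ accepts or rejects, respectively}.
\end{array}
\]
Let $\nu$ be the number of these reactions. Each has rate constant $1$, and each has a reverse with rate constant $\varepsilon\le1/(100\nu S^2)$. As in \cite{SCWB08}, the zero branch of a test is slow; here this is because it begins with a reverse reaction.

\begin{lemma}\label{lem:machine}
The one-molecule states $\s O$ and $\s O'$ communicate. If the machine accepts, then $\pi(\s O)\ge9\pi(\s O')$. If it rejects, then $\pi(\s O')\ge9\pi(\s O)$.
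\end{lemma}

\begin{proof}
Both states communicate with $\s E_1$, and exactly one control molecule is present at all times. Suppose the chain is at $\s E_i$ and all counters are at most $S$. The reverse reactions enabled there have total rate at most $\beta=\nu\varepsilon(1+S)$.

If instruction $i$ is not a test of a zero counter, the next two jumps execute it correctly with probability at least $1-\beta-2\varepsilon$. If it is such a test, the chain moves from $\s P_i$ to $\s E_i$ or to $\s Z_i$ with equal probabilities, and from $\s Z_i$ to $\s P_i$ or to $\s E_{j'}$ with equal probabilities. The mean number of visits to $\s E_i$ during the test is then at most $3$, and an error can occur only at these visits. In both cases the probability of an error is at most $3\beta$.

Starting from $\s E_1$, the chain therefore reaches the correct one of $\s O,\s O'$ first with probability at least $1-3\beta S\ge0.94$. Suppose the machine accepts. Excursions from $\s O'$ that reach $\s O$ before returning start at rate at least $0.9$. Excursions from $\s O$ that reach $\s O'$ before returning start at rate at most $0.06+\nu\varepsilon\le0.1$. In stationarity the two kinds of passage are equally frequent, so $\pi(\s O)\ge9\pi(\s O')$. The other case is symmetric.
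\end{proof}

\subsection{Lower bounds}
For (ii), take $S=2^k$ and $\varepsilon=1/(100\nu S^2)$. Number the control species $0,\dots,l$, and replace the $j$-th by the complex $j\s A+(l-j)\s A'$. Divide each rate constant by $j!\,(l-j)!$, where $j$ is the control species in the source of the reaction. The total number of molecules of $\s A$ and $\s A'$ is always $l$, so the $j$-th complex is available only in control state $j$. The chain on the class is thus unchanged. The new network has five species and a description of polynomial size. For $d>5$, add species that take part only in independent reactions $\emptyset\rev\s Y$. Lemma~\ref{lem:machine} now gives $\mathrm{PSPACE}$-hardness.

For (iii), take $S=\exp_3(k)$, increasing $k$ if necessary so that $100\nu\le S$. Then $\varepsilon=2^{-e_{k+1}}\le S^{-4}$ is small enough. Implement each of the $\nu$ reactions by its own corridor with parameter $k+1$. The resulting network is reversible and bimolecular, has polynomial size, and has rate constants in $\{1,2\}$.

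While the chain is inside the corridor of $y\rev y'$, the only enabled reactions are those of this corridor and its two exits. Let $\varphi>0$ be the probability of leaving through $\s{Out}\to y'$ when starting from $\s{In}$. It is the same for every corridor. By Lemma~\ref{lem:corridor}(ii) and reversal of paths, the probability of leaving through $\s{In}\to y$ when starting from $\s{Out}$ is $\varphi\varepsilon$.

Watch the chain only while no corridor species is present. It is then exactly the chain of Lemma~\ref{lem:machine}, with all rates multiplied by $\varphi$. The ratio $\pi(\s O)/\pi(\s O')$ is therefore the same in the two networks. This proves $2\text{-}\mathrm{EXPSPACE}$-hardness and completes the proof of Theorem~\ref{thm:complexity}.\qed

\section{Remarks}\label{sec:remarks}

\emph{Constants.} The doubly exponential degree in Theorem~\ref{thm:main}(i) is optimal up to the constant multiplying $d$ in the top exponent. The classification in fixed dimension $d\ge5$ is exact. For the stationary radius in general dimension we fall short of a matching bound: the lower bound has three exponentials and the upper bound has five. The same gap appears in Theorem~\ref{thm:complexity}(iii). We expect the lower bounds to be the truth. A proof along the present lines would need a better bound in Lemma~\ref{lem:game} and a local potential that is insensitive to resonances of high order.

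\emph{Rate constants.} The proof of Theorem~\ref{thm:main} uses only two-sided bounds on the rates. It applies unchanged when each $\kappa_r$ is a function of the state with values in $[1/K,K]$; compare \cite{CC}. If an arbitrary network is completed by reverse reactions with a small rate constant $\varepsilon$, as in \cite[\S12]{PDZL}, the theorem bounds its stationary scale by $((2+m(o))/\varepsilon)^A$.

\emph{What is not claimed.} The bounds describe the worst case and are far too large to serve as practical truncation sizes. Theorem~\ref{thm:main}(ii) says where the stationary tail begins, and its eventual decay is described more precisely in \cite{PDZL}. The proofs given here have not been formally verified.

\begin{thebibliography}{99}

\bibitem{AACLM}
A.~Agazzi, D.~F. Anderson, D.~Cappelletti, L.~Laurence, and J.~C. Mattingly,
\emph{A proof of the chemical recurrence conjecture in two dimensions},
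arXiv:2611.31221.

\bibitem{ACK10}
D.~F. Anderson, G.~Craciun, and T.~G. Kurtz,
\emph{Product-form stationary distributions for deficiency zero chemical reaction networks},
Bull. Math. Biol. \textbf{72} (2010), 1947--1970.

\bibitem{AK18}
D.~F. Anderson and J.~Kim,
\emph{Some network conditions for positive recurrence of stochastically modeled reaction networks},
SIAM J. Appl. Math. \textbf{78} (2018), 2692--2713.

\bibitem{AK15}
D.~F. Anderson and T.~G. Kurtz,
\emph{Stochastic Analysis of Biochemical Systems},
Springer, 2015.

\bibitem{Ben82}
C.~H. Bennett,
\emph{The thermodynamics of computation---a review},
Internat. J. Theoret. Phys. \textbf{21} (1982), 905--940.

\bibitem{BCP83}
A.~Borodin, S.~Cook, and N.~Pippenger,
\emph{Parallel computation for well-endowed rings and space-bounded probabilistic machines},
Inform. and Control \textbf{58} (1983), 113--136.

\bibitem{CC}
D.~Cappelletti and G.~Cuniberti,
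\emph{Positive recurrence of weakly reversible stochastic reaction networks with mass-action kinetics},
arXiv:2611.32819.

\bibitem{Dub90}
T.~W. Dub\'e,
\emph{The structure of polynomial ideals and Gr\"obner bases},
SIAM J. Comput. \textbf{19} (1990), 750--773.

\bibitem{FKY24}
W.-T.~L. Fan, J.~Kim, and C.~Yuan,
\emph{Boundary-induced slow mixing for Markov chains and its application to stochastic reaction networks},
arXiv:2407.12166.

\bibitem{FFSS11}
D.~Figueira, S.~Figueira, S.~Schmitz, and Ph.~Schnoebelen,
\emph{Ackermannian and primitive-recursive bounds with Dickson's lemma},
Proc. LICS 2011, 269--278.

\bibitem{FMR68}
P.~C. Fischer, A.~R. Meyer, and A.~L. Rosenberg,
\emph{Counter machines and counter languages},
Math. Systems Theory \textbf{2} (1968), 265--283.

\bibitem{GMK17}
A.~Gupta, J.~Mikelson, and M.~Khammash,
\emph{A finite state projection algorithm for the stationary solution of the chemical master equation},
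J. Chem. Phys. \textbf{147} (2017), 154101.

\bibitem{Her26}
G.~Hermann,
\emph{Die Frage der endlich vielen Schritte in der Theorie der Polynomideale},
Math. Ann. \textbf{95} (1926), 736--788.

\bibitem{KTSB21}
J.~Kuntz, P.~Thomas, G.-B. Stan, and M.~Barahona,
\emph{Stationary distributions of continuous-time Markov chains: a review of theory and truncation-based approximations},
SIAM Rev. \textbf{63} (2021), 3--64.

\bibitem{MM82}
E.~W. Mayr and A.~R. Meyer,
\emph{The complexity of the word problems for commutative semigroups and polynomial ideals},
Adv. Math. \textbf{46} (1982), 305--329.

\bibitem{Nor97}
J.~R. Norris,
\emph{Markov Chains},
Cambridge University Press, 1997.

\bibitem{OAI}
OpenAI,
\emph{Uniform permanence in weakly reversible mass-action systems},
preprint, 5 October 2026, \url{https://github.com/openai/math}.

\bibitem{PDZL}
S.~Peng, C.~Deng, Y.~Zou, and R.~Li,
\emph{Weakly reversible stochastic mass-action systems are positive recurrent},
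arXiv:2611.36789.

\bibitem{Rac78}
C.~Rackoff,
\emph{The covering and boundedness problems for vector addition systems},
Theoret. Comput. Sci. \textbf{6} (1978), 223--231.

\bibitem{SCWB08}
D.~Soloveichik, M.~Cook, E.~Winfree, and J.~Bruck,
\emph{Computation with finite stochastic chemical reaction networks},
Nat. Comput. \textbf{7} (2008), 615--633.

\end{thebibliography}
\end{document}
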